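\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\cocone}{cocone}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\dimv}{\underline{\dim}\,}

\begin{document}

\title{Minimal Injective Resolutions over Cluster-Tilted Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an algebra of global dimension at most two such that the tensor algebra $B$ of the bimodule $\Ext^2_C(DC,C)$ is finite dimensional. If $C$ is tilted, then $B$ is the associated cluster-tilted algebra. We determine the minimal injective resolution of every induced module $M\otimes_CB$, in all degrees. For a cluster-tilted algebra we do the same for all modules, and the resolution is then read off from one Auslander--Reiten orbit in the derived category of a hereditary algebra. It follows that all Poincar\'e series over a cluster-tilted algebra are rational and that all complexities are $0$, $1$, $2$ or $\infty$. We also decide which values occur in each wild type. This answers two questions of Bergh and Oppermann.
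\end{abstract}

\maketitle

\section{Introduction}

The cluster-tilted algebras of \cite{BMR,CCS} can be built directly from tilted algebras. By a theorem of Assem, Br\"ustle and Schiffler \cite{ABS}, they are the trivial extensions $B=C\ltimes E$, where $C$ is tilted and $E=\Ext^2_C(DC,C)$. The global dimension of $C$ is at most two, while that of $B$ is infinite unless $B$ is hereditary \cite{KR}. One would therefore like to compute the infinite resolutions over $B$ from the finite ones over $C$.

Schiffler and Serhiyenko approached this problem through the induction functor $-\otimes_CB$ \cite{SS1,SS2}. Write $I^\bullet(X)$ for the minimal injective resolution of a $C$-module, or of a bounded complex of $C$-modules, $X$. For an injective $C$-module $I$, write $I_B$ for the injective $B$-module $\Hom_C(B,I)$. The main theorem of \cite{SS2} says that, if $C$ is tilted and $M$ is an indecomposable $C$-module, then $M\otimes_CB$ has an injective presentation
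\begin{equation}\label{SS}
\bigl(I^0(M)\oplus I^0(M\otimes_C E)\bigr)_B\longrightarrow
\bigl(\nu\nu^{-1}\Omega^{-1}M\oplus I^1(M\otimes_C E)\oplus I^0(\tau\Omega M)\bigr)_B .
\end{equation}
This presentation need not be minimal. Iterating it gives a resolution only as long as each second cosyzygy is again induced from some tilted algebra.

In this paper we compute the whole minimal resolution, and we do not assume that $C$ is tilted. Let $C$ have global dimension at most two, let $E^i$ be the $i$-th tensor power of $E$ over $C$, and assume that
\[B=C\oplus E\oplus E^2\oplus\cdots\]
is finite dimensional. This is the $3$-preprojective algebra of $C$ \cite{IO}. If $C$ is tilted, then $E^2=0$ and $B=C\ltimes E$. Put
\[U=\bigoplus_{i\ge1}E^i,\qquad \Gamma=\End_CU,\qquad \tau_\Gamma=-\Lt_\Gamma D\Gamma[-1],\]
and let $e\in\Gamma$ be the projection onto $E$. If $W$ is a complex of $\Gamma$-modules, then $We$ is a complex of $C$-modules through the homomorphism $C\to\End_CE=e\Gamma e$.

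For a $C$-module $M$, the injective envelopes $\epsilon_i$ of the modules $M\otimes_CE^i$ define an embedding
\[M\longrightarrow M'=\bigoplus_{i\ge0}\Hom_C\bigl(E^i,I^0(M\otimes_CE^i)\bigr),\qquad m\longmapsto\bigl(\epsilon_i(m\otimes-)\bigr)_i .\]
Let $W_M$ be the complex of $\Gamma$-modules $\Hom_C(U,M')\to\Hom_C(U,M'/M)$, placed in degrees $0$ and $1$.

\begin{thm}\label{A}
Let $C$ and $B$ be as above, let $M$ be any $C$-module, and let $N=M\otimes_CB$. Let $I$ be a maximal injective summand of the $C$-module $N$, and let $Q_1\to Q_0$ be a minimal projective presentation of the $C$-module $\Ext^1_C(DC,N)$. Then the minimal injective resolution $0\to N\to J^0\to J^1\to\cdots$ in $\md B$ has the terms
\begin{align*}
J^0&=(I\oplus\nu Q_1)_B,\\
J^1&=\bigl(\nu Q_0\oplus I^0(\tau\Omega M)\bigr)_B,\\
J^n&=\bigoplus_{a\ge0}I^{\,n-1-2a}\bigl((\tau_\Gamma^aW_M)e\bigr)_B\qquad(n\ge2).
\end{align*}
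\end{thm}

The differentials are described in Remark \ref{maps}. When $C$ is tilted, the module does not have to be induced.

\begin{thm}\label{B}
Let $C$ be a tilted algebra and $B=C\ltimes E$.
\begin{enumerate}
\item[(a)] $\Gamma=\End_CE$ is the endomorphism algebra of a tilting module over a hereditary algebra $H$, which may be zero or disconnected.
\item[(b)] Every $B$-module has a grading $N=N_0\oplus N_1$. Let $Z$ be the complex
\[N_0\to\Hom_C(E,I^0(N_1))\to\Hom_C(E,I^1(N_1))\to\Hom_C(E,I^2(N_1))\]
in degrees $0,\dots,3$, whose first map comes from the action of $E$, and let $W=\mathbf R\!\Hom_C(E,Z)$. Then, for all $n\ge0$, the $n$-th term of the minimal injective resolution of $N$ is
\[J^n=\Bigl(I^n(N_1)\oplus I^n(Z)\oplus\bigoplus_{a\ge0}I^{\,n-1-2a}(\tau_\Gamma^aW)\Bigr)_B,\]
where $\tau_\Gamma^aW$ is viewed as a complex of $C$-modules.
\end{enumerate}
\end{thm}

This determines the growth of the resolutions. The \emph{complexity} $\cx(N',N)$ is the least integer $c\ge0$ such that $\dim\Ext^n_B(N',N)=O(n^{c-1})$, or $\infty$ if there is none. Let $\cx B$ be its supremum over all pairs of modules. Bergh and Oppermann \cite{BO} proved that $\cx B\le1$ for cluster-tilted algebras of finite or tame type, and they found a wild example with $\cx B=2$. They asked which values occur in wild type, and whether every wild type realizes all of them.

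\begin{thm}\label{C}
Let $B$ be a cluster-tilted algebra, and let $H$ be as in Theorem \ref{B}.
\begin{enumerate}
\item[(a)] For all $B$-modules $N',N$, the series $\sum_n\dim\Ext^n_B(N',N)\,t^n$ is a rational function whose denominator can be chosen to depend only on $H$, and $\cx(N',N)\in\{0,1,2,\infty\}$.
\item[(b)] $\cx B$ is $0$, $1$, $2$ or $\infty$ according as $H$ is zero, nonzero and representation-finite, tame and representation-infinite, or wild.
\end{enumerate}
\end{thm}

\begin{thm}\label{D}
Let $Q$ be a connected wild acyclic quiver, and consider the values of $\cx B$ on the cluster-tilted algebras of type $Q$. The value $0$ always occurs. Each of the values $1$ and $\infty$ occurs if and only if $Q$ has at least three vertices. The value $2$ occurs if and only if $Q$ has a full subquiver of Euclidean type.
\end{thm}

Several earlier results are close to ours. Minimal presentations are known in terms of quivers with relations, for Jacobian algebras by \cite{DWZ} and in general by \cite{GHLS}; these formulas concern the first two terms only. Projective dimensions over $C$ and $B$ are compared in \cite{Z}.

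We take from Minamoto and Yamaura \cite{MY1} the idea of decomposing a graded injective resolution by the degrees of the socles. For a trivial extension they describe the pieces by iterating $\mathbf R\!\Hom_C(E,-)$, and so obtain a formula for the injective dimension. What Theorem \ref{B} adds is that these iterates form a $\tau$-orbit over a tilted algebra. In \cite{MY2} they embed the graded singularity category of a Gorenstein trivial extension into $\cD^b(\md C)$, and leave the application to cluster-tilted algebras for later work.

The algebra $\Gamma$ appears in the work of Iyama and Oppermann \cite{IO}, who identified the stable category of Cohen--Macaulay $B$-modules with the $3$-Calabi--Yau cluster category of $\Gamma$. Proposition \ref{shift} below is a graded form of their theorem. We prove it directly, because we need an explicit functor. The module $V$ used there is the sum of truncations that Yamaura \cite{Y} introduced for self-injective algebras.

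Section \ref{prelim} collects the facts we need about $E$ and about graded resolutions. Theorems \ref{A} and \ref{B} are proved in Section \ref{main}, and Theorems \ref{C} and \ref{D} in Section \ref{growth}. Section \ref{examples} contains examples.

\section{Notation and Preliminaries}\label{prelim}

Algebras are finite dimensional over an algebraically closed field $k$, and modules are finitely generated right modules. We write $D=\Hom_k(-,k)$, and $\nu$, $\tau$, $\Omega$ for the Nakayama functor, the Auslander--Reiten translation and the syzygy. The simple, projective and injective modules at a vertex $x$ are $S(x)$, $P(x)$ and $I(x)$. The bounded derived category of $\md\Lambda$ is $\cD(\Lambda)$, and $\cocone f$ is the cone of $f$ shifted by $[-1]$. Our general references are \cite{ASS,H}.

From now on $C$ has global dimension at most two, $B=\bigoplus_{i\ge0}E^i$ is finite dimensional, and $\otimes$ means $\otimes_C$.

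A complex of injective modules is \emph{minimal} if its differentials vanish on the socles. Every bounded below complex $X$ is quasi-isomorphic to a bounded below minimal complex $I^\bullet(X)$, which is unique up to isomorphism. If $H^j(X)=0$ for $j<n$, then $I^j(X)=0$ for $j<n$, and $I^n(X)$ is the injective envelope of $H^n(X)$.

\subsection{The bimodule $E$}
Let $\mathbb S=-\Lt_CDC$ be the Serre functor of $\cD(C)$, and let $F=\mathbb S^{-1}[2]$. For a module $M$ we have
\[H^n(FM)=\Ext_C^{n+2}(DC,M),\qquad H^n(F^{-1}M)=D\Ext_C^{2-n}(M,C).\]
So $FM$ has cohomology in degrees $\le0$, and $F^{-1}M$ has cohomology in degrees $\ge0$. Hence the adjunction between $F$ and $F^{-1}$ induces an adjunction between $H^0F$ and $H^0F^{-1}$ on $\md C$. Since $H^0F$ is right exact, this is the adjunction between $-\otimes E$ and $\Hom_C(E,-)$. We denote its unit by $\eta$. By \cite[Proposition 4.1]{SS1},
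\[M\otimes E\cong\tau^{-1}\Omega^{-1}M,\qquad \Hom_C(E,M)\cong\tau\Omega M .\]

The two $\Ext$-vanishing statements in part (b) of the next lemma are from \cite{SS2}.

\begin{lem}\label{van}
Let $M$ and $X$ be $C$-modules.
\begin{enumerate}
\item[(a)] $\Ext^1_C(M\otimes E,X)$ embeds into $D\Ext^1_C(X,M)$.
\item[(b)] The spaces $\Hom_C(M\otimes E,C)$, $\Ext^1_C(M\otimes E,C)$ and $\Ext^1_C(E,M\otimes E)$ are zero. The canonical map $\Hom_C(E,M\otimes E)\to F^{-1}(M\otimes E)$ is an isomorphism.
\item[(c)] $\Ext^1_C(E^i,E^j)=0$ for all $i,j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a truncation triangle
\begin{equation}\label{trunc}
L\to FM\to M\otimes E\to L[1]
\end{equation}
in which $L$ has cohomology in negative degrees. Since $\Hom(L,X)=0$, the space $\Ext^1_C(M\otimes E,X)$ embeds into $\Hom(FM,X[1])\cong D\Ext^1_C(X,M)$. This is (a).

Similarly, $\Hom_C(M\otimes E,C)=\Hom(FM,C)\cong D\Ext^2_C(C,M)=0$. Part (a) gives $\Ext^1_C(M\otimes E,C)=0$, and a second application gives $\Ext^1_C(E,M\otimes E)=0$. The first two of these statements say that $F^{-1}(M\otimes E)$ has cohomology only in degree $0$. This proves (b).

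Part (c) is clear for $i=0$, and it follows from (a) by induction on $i+j$.
\end{proof}

Let $Z(M)$ be the complex $\eta_M\colon M\to\Hom_C(E,M\otimes E)$, placed in degrees $0$ and $1$. The first isomorphism below is a derived form of \cite[Lemma 3.1]{SS2}.

\begin{lem}\label{Z}
In $\cD(C)$, the complex $Z(M)$ is isomorphic to a complex of injective modules $I^0(M)\to\nu\nu^{-1}\Omega^{-1}M$. Its minimal injective resolution is $I\oplus\nu Q_1\to\nu Q_0$, where $I$ is a maximal injective summand of $M$ and $Q_1\to Q_0$ is a minimal projective presentation of $\Ext^1_C(DC,M)$.
\end{lem}

\begin{proof}
Applying $F^{-1}$ to \eqref{trunc} and using Lemma \ref{van}(b), we get $Z(M)\cong F^{-1}L$. Since $FM=\nu^{-1}I^\bullet(M)[2]$, the object $L$ is the complex
\[\nu^{-1}I^0(M)\to\nu^{-1}\Omega^{-1}M\]
in degrees $-2$ and $-1$. Its second term is the kernel of $\nu^{-1}I^1(M)\to\nu^{-1}I^2(M)$, so it is projective. This proves the first claim.

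The displayed complex is a projective presentation of $\Ext^1_C(DC,M)$. Hence it is the direct sum of $Q_1\to Q_0$, a complex $P\to0$, and a contractible complex. The module $\nu P$ is a summand of $I^0(M)$ which maps to zero in $I^1(M)$, so it is an injective summand of $M$. Conversely, $Z(I)=I$ for injective $I$, and $Z$ is additive. Thus $\nu P\cong I$.
\end{proof}

\subsection{Graded resolutions}
We grade $B$ by $B_i=E^i$. For a graded module $N$ we put $N(j)_i=N_{i+j}$, and we write $\hom$ and $\ext^n$ for morphisms and extensions of degree zero. Thus $\Ext^n_B(N',N)=\bigoplus_j\ext^n(N',N(j))$. A $C$-module is regarded as a graded $B$-module concentrated in degree $0$. Induced and coinduced modules are graded by $(M\otimes B)_i=M\otimes E^i$ and $(I_B)_{-i}=\Hom_C(E^i,I)$, and we have
\[\hom(M\otimes B,N)=\Hom_C(M,N_0),\qquad\hom(N,I_B)=\Hom_C(N_0,I).\]

Let $N\to J$ be the minimal graded injective resolution. It remains a minimal injective resolution when the grading is forgotten. Its component $J_i$ of degree $i$ is a complex of $C$-modules which resolves $N_i$. Define a subcomplex by
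\[K_i=K_i(N)=\{y\in J_i\mid yE=0\}=\hom(C(-i),J).\]
These complexes are functorial in $N$ up to homotopy. Compare the following lemma with \cite{MY1}.

\begin{lem}\label{K}
\begin{enumerate}
\item[(a)] $K_i$ is a minimal complex of injective $C$-modules, and $J^n\cong\bigoplus_i(K_i^n)_B(-i)$.
\item[(b)] $\ext^n(X(-i),N)=\Hom_{\cD(C)}(X,K_i[n])$ for every $C$-module $X$.
\item[(c)] $K_i$ is naturally quasi-isomorphic to $\cocone\bigl(N_i\to\Hom_C(E,J_{i+1})\bigr)$.
\item[(d)] The complexes $K_i$ and $J_i$ are bounded. They vanish if $N_j=0$ for all $j\ge i$.
\end{enumerate}
\end{lem}

\begin{proof}
The indecomposable graded injective modules are the $I(x)_B(-i)$. The submodule of $I(x)_B$ annihilated by $E$ is $I(x)$, and it contains the socle. This gives (a). Part (b) follows from $\hom(X(-i),J)=\Hom_C(X,K_i)$.

Since $B$ is a tensor algebra, the sequence $0\to E\otimes B(-1)\to B\to C\to0$ is exact. Applying $\hom(-,J(i))$ gives an exact sequence of complexes
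\[0\to K_i\to J_i\to\Hom_C(E,J_{i+1})\to0,\]
and (c) follows.

Passing to an injective envelope does not change the highest degree of a module, which proves the last claim in (d). Suppose that $K_j$ is bounded for all $j>i$. Then $J_{i+1}$ is bounded by (a), so $K_i$ has bounded cohomology by (c). As $K_i$ is minimal and $C$ has finite global dimension, $K_i$ is bounded. Now (d) follows by descending induction.
\end{proof}

By (a), the terms of $J$ are known once every $K_i$ is known as an object of $\cD(C)$.

\begin{rem}\label{maps}
The differentials are obtained by adjunction from maps of $C$-modules. Start with the stalk complex $X=N$, and let $i$ descend from the highest degree of $N$. At step $i$, take a quasi-isomorphism $q\colon X_i\to I^\bullet(X_i)$ and replace $X$ by the cocone of the adjoint map
\[q^\sharp\colon X\to I^\bullet(X_i)_B(-i),\qquad q^\sharp(y)(b)=q(yb)\quad(\deg y+\deg b=i).\]
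The new complex is exact in all internal degrees $\ge i$, and later steps do not change these degrees. In the limit we obtain an injective resolution of $N$. It is minimal, because $q^\sharp$ vanishes on the socles of the earlier injective summands, which have degree $>i$. So it is $J$, and the complex $I^\bullet(X_i)$ used at step $i$ is $K_i$.
\end{rem}

\section{Main results}\label{main}

We compute $K_i$ first for $i\ge0$ and then for $i<0$.

\subsection{Nonnegative degrees}

\begin{prop}\label{pos}
Let $N=M\otimes B$. Then $K_i(N)\cong Z(M\otimes E^i)$ in $\cD(C)$ for all $i\ge0$. If $M$ is projective, then moreover $K_i(N)=0$ for all $i<0$.
\end{prop}

\begin{proof}
We use descending induction on $i$; both sides vanish for large $i$. Suppose that the claim holds for all $j>i$. By Lemma \ref{Z}, each $K_j$ with $j>i$ has terms only in cohomological degrees $0$ and $1$. By Lemma \ref{K}(a), the same is true of $J_{i+1}$. So there is an exact sequence
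\[0\to N_{i+1}\to J^0_{i+1}\to J^1_{i+1}\to0 .\]
Let $i\ge0$. Then $N_{i+1}=N_i\otimes E$, and $\Ext^1_C(E,N_{i+1})=0$ by Lemma \ref{van}(b). Hence the sequence remains exact under $\Hom_C(E,-)$, and Lemma \ref{K}(c) gives
\[K_i\cong\cocone\bigl(N_i\to\Hom_C(E,N_{i+1})\bigr)=Z(N_i).\]
If $M$ is projective and $i<0$, then $N_i=0$ and $N_{i+1}$ is projective or zero. Both $\Hom_C(E,N_{i+1})$ and $\Ext^1_C(E,N_{i+1})$ vanish by Lemma \ref{van}(b), and the same argument gives $K_i=0$.
\end{proof}

Taking $M=C$, and then replacing $C$ by $C^{\mathrm{op}}$, we recover a result of \cite{KR,IO}.

\begin{cor}\label{gor}
Projective $B$-modules have injective dimension at most one, and injective $B$-modules have projective dimension at most one.
\end{cor}

\subsection{Negative degrees}
Regard $U$ as a $C$-module in degree $0$, and consider the graded $\Gamma$-$B$-bimodule $V=U\otimes B$. As a graded $B$-module, $V\cong\bigoplus_{j\ge1}B(j)_{\ge0}$. Let $\Psi=\mathbf R\!\hom(V,-)$. For a graded module $N$ with resolution $J$ we have
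\begin{equation}\label{psi}
\Psi(N)=\Hom_C(U,J_0)\in\cD(\Gamma),\qquad\Psi(N)e=\Hom_C(E,J_0).
\end{equation}
If $N=N_{\ge0}$, then Lemma \ref{K}(c) therefore gives natural isomorphisms
\begin{equation}\label{neg}
K_{-1-a}(N)\cong\Psi(N(-a))e\,[-1]\qquad(a\ge0).
\end{equation}
For $a\ge1$ the complex $J_{-a}$ is exact. Since $\Hom_C(U,-)$ is left exact, we also get
\begin{equation}\label{low}
H^n\Psi(N(-a))=0\qquad(N=N_{\ge0},\ a\ge1,\ n\le1).
\end{equation}

\begin{lem}\label{V}
\begin{enumerate}
\item[(a)] $\Psi(B(-j))=0$ for $j\ge0$, and $\Psi(V)=\Gamma$.
\item[(b)] $\mathbf R\!\hom(V,V(-1))\cong D\Gamma[-3]$ in the derived category of $\Gamma$-bimodules.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The module $V$ is a submodule of a projective module. So Corollary \ref{gor} gives $\ext^n(V,B(j))=0$ for all $n\ge1$ and all $j$. For $j\ge0$ we have $\hom(V,B(-j))=\Hom_C(U,B_{-j})=0$ by Lemma \ref{van}(b). This proves the first claim.

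By \eqref{psi} and Lemma \ref{K}(d), the functor $\Psi$ vanishes on modules concentrated in negative degrees. Hence $\ext^n(V,B(j)_{\ge0})=\ext^n(V,B(j))=0$ for $n\ge1$. Thus $\Psi(V)=\hom(V,V)=\Gamma$.

(b) It is enough to show that the bimodule $\ext^n(V,V(-1))$ is $D\Gamma$ for $n=3$ and is zero otherwise. For $n\le1$ this is \eqref{low}. Let $n\ge2$, and consider the exact sequence of bimodules
\[0\to V_{\ge1}\to V\to U\to0 .\]
The graded $B$-module $V_{\ge1}(1)=U\otimes E\otimes B$ is a summand of $V$. By (a), we have $\ext^m(V_{\ge1},V(-1))=0$ for $m\ge1$. Together with Lemma \ref{K}(b), this gives
\[\ext^n(V,V(-1))\cong\ext^n(U,V(-1))\cong\Hom_{\cD(C)}(U,K_{-1}(V)[n]).\]
By \eqref{neg}, part (a), and Lemma \ref{van}(b) applied to $U=B\otimes E$,
\[K_{-1}(V)\cong\Hom_C(E,U)[-1]\cong\mathbb SU[-3].\]
Serre duality now yields $\ext^n(V,V(-1))\cong D\Ext_C^{3-n}(U,U)$. Every isomorphism used is natural in both copies of $U$, so this is an isomorphism of $\Gamma$-bimodules. The right hand side is $D\Gamma$ for $n=3$. It is zero for $n>3$, and it is zero for $n=2$ by Lemma \ref{van}(c).
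\end{proof}

Let $\mathcal P$ be the thick subcategory of the derived category of graded $B$-modules generated by the modules $B(-j)$ with $j\ge0$.

\begin{prop}\label{shift}
Let $N=N_{\ge0}$ be a graded $B$-module. Then $\Psi(N)$ is a perfect complex, the cone of the counit $\Psi(N)\Lt_\Gamma V\to N$ lies in $\mathcal P$, and
\[\Psi(N(-a))\cong\tau_\Gamma^a\Psi(N)[-2a]\qquad(a\ge0).\]
Consequently $K^n_{-1-a}(N)\cong I^{\,n-1-2a}\bigl((\tau_\Gamma^a\Psi(N))e\bigr)$ for all $a\ge0$ and all $n$.
\end{prop}

\begin{proof}
The complexes which have the first two properties form a thick subcategory. By Lemma \ref{V}(a), it contains $V$ and $\mathcal P$, hence $P_{\ge0}$ for every graded projective module $P$. Truncation is exact, so by Corollary \ref{gor} it contains the truncation of every graded injective module. Finally, $N$ is quasi-isomorphic to $J_{\ge0}$, which is bounded by Lemma \ref{K}(d). So $N$ has the first two properties.

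We have $\mathcal P(-1)\subset\mathcal P$ and $\Psi(\mathcal P)=0$. Using that $\Psi(N)$ is perfect, and then Lemma \ref{V}(b), we obtain
\[\Psi(N(-1))\cong\Psi\bigl(\Psi(N)\Lt_\Gamma V(-1)\bigr)\cong\Psi(N)\Lt_\Gamma\mathbf R\!\hom(V,V(-1))\cong\tau_\Gamma\Psi(N)[-2].\]
The formula for $\Psi(N(-a))$ follows by induction on $a$. The last claim follows from \eqref{neg} and the minimality of $K_{-1-a}(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{K}(a), we have $J^n=\bigoplus_i(K_i^n)_B$ as ungraded modules. By Proposition \ref{pos}, the complex $\bigoplus_{i\ge0}K_i$ is the minimal injective resolution of $Z(N)$, where $N$ is viewed as a $C$-module. By Lemma \ref{Z}, this is $I\oplus\nu Q_1\to\nu Q_0$. In particular, $J_0$ is the two-term complex $J^0_0\to J^0_0/M$.

Next we show that $\Psi(N)\cong W_M$. By adjunction, the maps $\epsilon_i$ define an embedding of $N$ into the graded injective module $\bigoplus_iI^0(N_i)_B(-i)$. Its component of degree $0$ is the embedding $M\to M'$ of the introduction. Any embedding of $N$ into an injective module is the direct sum of $N\to J^0$ and a map $0\to J'$. Hence $M'\to M'/M$ is the direct sum of $J_0$ and a contractible complex, and \eqref{psi} gives $\Psi(N)\cong W_M$. The formula for $n\ge2$ now follows from Proposition \ref{shift}.

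It remains to find $K_i^0$ and $K_i^1$ for $i<0$. For $i\le-2$ they vanish by \eqref{neg} and \eqref{low}. The complex $K_{-1}\cong\Hom_C(E,J_0)[-1]$ has no cohomology in degrees $\le0$, and its first cohomology is $\Hom_C(E,M)\cong\tau\Omega M$. So $K_{-1}^0=0$ and $K^1_{-1}=I^0(\tau\Omega M)$.
\end{proof}

\begin{rem}
If $C$ is tilted, then $Z(M\otimes E)=M\otimes E$. Lemma \ref{Z} then shows that the terms of \eqref{SS} differ from $J^0$ and $J^1$ exactly by the contractible summand of $I^0(M)\to\nu\nu^{-1}\Omega^{-1}M$. So Theorem \ref{A} contains the main theorem of \cite{SS2}. By duality, it also gives the minimal projective resolution of every coinduced module.
\end{rem}

\begin{rem}
There is a version of \eqref{SS} for the relation extension $R=C\ltimes E$ of an arbitrary algebra $C$ of global dimension at most two, with no assumption on the powers of $E$. Lemma \ref{K} holds for $R$ with the same proof, except that $J_{i+1}$ is replaced by $K_{i+1}$ in (c). For $N=M\otimes R$ this gives $K_1\cong M\otimes E$, and the truncation of $K_0$ to cohomological degrees $\le1$ is $Z(M)$. Moreover $K_i\cong\Hom_C(E,K_{i+1})[-1]$ for $i<0$. Hence the minimal injective presentation of $M\otimes R$ is
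\[\bigl(I^0(M\otimes E)\oplus I^0(Z(M))\bigr)_R\to\bigl(I^1(M\otimes E)\oplus I^1(Z(M))\oplus I^0(\tau\Omega\ker\eta_M)\bigr)_R .\]
\end{rem}

\subsection{Cluster-tilted algebras}
Let $A$ be a hereditary algebra with $r$ simple modules. For a module or a class of modules $X$, let $X^\perp$ be the category of modules on which $\Hom_A(X,-)$ and $\Ext^1_A(X,-)$ vanish, and define ${}^\perp X$ dually. Suppose that $X$ is a rigid module with $s$ nonisomorphic indecomposable summands. Then $X^\perp$ and ${}^\perp X$ are exact abelian subcategories closed under extensions, and each is the module category of a hereditary algebra with $r-s$ simple modules \cite{GL}.

Now let $C=\End_AT$ for a tilting module $T$. Call a module $X$ \emph{torsion-free} if $\Hom_A(T,X)=0$. The algebra $H$ of Theorem \ref{B} is defined by the next lemma.

\begin{lem}\label{H}
Let $Y$ be the largest torsion-free quotient of $\tau^{-1}T$. Then $Y$ is rigid, and $\Gamma\cong\End_AY$. The category ${}^\perp(Y^\perp)$ is the module category of a hereditary algebra $H$, and $Y$ is a tilting $H$-module.
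\end{lem}

\begin{proof}
The equivalence $\mathbf R\!\Hom_A(T,-)\colon\cD(A)\to\cD(C)$ identifies $\tau^{-1}[1]$ with $F$. So $E^i=H^0(F^iC)\cong\Hom_{\cD(A)}(T,\tau^{-i}T[i])$. This is zero for $i\ge2$, and it is $\Ext^1_A(T,\tau^{-1}T)$ for $i=1$. The functor $\Ext^1_A(T,-)$ vanishes on modules generated by $T$. Hence
\[E\cong\Ext^1_A(T,Y)\cong\mathbf R\!\Hom_A(T,Y[1]).\]
It follows that $\Gamma\cong\End_AY$, and that $Y$ is rigid by Lemma \ref{van}(c).

If $P$ is a projective generator of $Y^\perp$, then ${}^\perp(Y^\perp)={}^\perp P$. By the result quoted above, this is the module category of a hereditary algebra with as many simple modules as $Y$ has nonisomorphic indecomposable summands. It contains the rigid module $Y$, which is therefore tilting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (a) is Lemma \ref{H}. By \cite{ABS}, the graded algebra $B$ is the endomorphism algebra $\bigoplus_i\Hom_{\cD(A)}(T,\tau^{-i}T[i])$ of $T$ in the cluster category. By \cite{BMR}, every indecomposable $B$-module has the form $\bigoplus_i\Hom_{\cD(A)}(T,\tau^{-i}X[i])$, where $X$ is an $A$-module or $X=P[1]$ with $P$ projective. This is a graded module. Since $A$ is hereditary, only the terms with $i=0,1$ can be nonzero.

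Let $N=N_0\oplus N_1$. By Lemma \ref{K}, we have $K_i=0$ for $i\ge2$, as well as $K_1=J_1=I^\bullet(N_1)$ and $K_0\cong Z$. Moreover $e=1$, and $V=E$ is concentrated in degree $0$. Hence $\Psi(N)=\Hom_C(E,K_0)\cong W$. The formula follows from Lemma \ref{K}(a) and Proposition \ref{shift}.
\end{proof}

If $C$ is not tilted, Proposition \ref{shift} still applies to every gradable $B$-module. We make no claim about modules which cannot be graded.

\section{Growth of the resolutions}\label{growth}

In this section $B$ is cluster-tilted. We identify $\cD(\Gamma)$ with $\cD(H)$, so that $\tau_\Gamma$ becomes the Auslander--Reiten translation of $\cD(H)$.

\subsection{Poincar\'e series}
We use the following facts about a connected hereditary algebra with Euler form $\langle-,-\rangle$, Coxeter transformation $\Phi$ and Coxeter polynomial $\chi$.
\begin{enumerate}
\item[(H1)] In Dynkin type with Coxeter number $h$, we have $\tau^hX\cong X[-2]$ for every object $X$ of the derived category.
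\item[(H2)] In Euclidean type with null root $\delta$, there are $h\ge1$ and $c\ne0$ such that $\Phi^hx=x+c\langle x,\delta\rangle\delta$ for all $x$. An indecomposable module $X$ is regular if and only if $\langle\dimv X,\delta\rangle=0$. If a tube has rank $p$, then $u^p-1$ divides $\chi(u)$. See \cite{DR}.
\item[(H3)] In wild type, there are $\rho>1$ and strictly positive vectors $y^\pm$ with $\Phi y^\pm=\rho^{\pm1}y^\pm$ and the following property. If $X$ is indecomposable and not preprojective, then $\rho^{-a}\dimv\tau^aX$ tends to a positive multiple of $y^+$. If $X$ is indecomposable and not preinjective, then $\rho^{-a}\dimv\tau^{-a}X$ tends to a positive multiple of $y^-$ \cite{PT,R2,T}. If $X$ and $X'$ are regular, then $\Hom(\tau^aX,X')=0$ for $a\gg0$ \cite{Ke}.
\end{enumerate}
Put $d(t)=1-t^{2h+2}$ in Dynkin type, and $d(t)=\chi(t^2)$ otherwise. For objects $X',X$ of the derived category, define the Laurent series
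\[p(X',X)=\sum_{a\ge0}\sum_{m\in\mathbb Z}\dim\Hom(X',\tau^aX[m])\,t^{m+2a}.\]

\begin{lem}\label{her}
Let $X'$ and $X$ be indecomposable objects in the derived category of a connected hereditary algebra. Then $d(t)\,p(X',X)$ is a Laurent polynomial. The coefficients of $p(X',X)$ have complexity $1$ in Dynkin type and $\infty$ in wild type. In Euclidean type they have complexity $2$ if neither object is a shift of a regular module, and at most $1$ otherwise.
\end{lem}

\begin{proof}
In Dynkin type, (H1) shows that the summand with index $a+h$ is $t^{2h+2}$ times the summand with index $a$. Some summand is nonzero. Indeed, we may assume that $X'$ is projective, and every $\tau$-orbit contains an object whose cohomology is supported at any given vertex. This proves the Dynkin case.

Applying a shift or a power of $\tau$ to one of the objects multiplies the series by a power of $t$ and adds a Laurent polynomial. In the remaining types we may therefore assume that $X'$ is a projective or regular module, and that $X$ is an injective or regular module. Let $x'$ and $x$ be their dimension vectors.

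If the type is Euclidean and both modules are regular, then $\tau^pX\cong X$, where $p$ is the rank of the tube of $X$, and the claims follow from (H2). In all other cases $\Ext^1(X',\tau^aX)\cong D\Hom(\tau^{a-1}X,X')$ vanishes for $a\gg0$. Up to a polynomial, the series is then $\sum_a\langle x',\Phi^ax\rangle t^{2a}$. Since $\chi$ is self-reciprocal, the Cayley--Hamilton theorem shows that $\chi(t^2)$ is a denominator.

In Euclidean type, increasing $a$ by $h$ adds $c\langle x,\delta\rangle\langle x',\delta\rangle$ to the coefficient. This is nonzero exactly when neither module is regular. In wild type, $\rho^{-a}\langle x',\Phi^ax\rangle$ tends to a positive multiple of $\langle x',y^+\rangle$. Moreover $\langle x',y^+\rangle=\langle\rho^{-a}\Phi^{-a}x',y^+\rangle$ for all $a$, so this number is a positive multiple of $\langle y^-,y^+\rangle$. It is positive when $X'$ is projective, and hence also when $X'$ is regular. Thus the coefficients grow exponentially.
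\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Grade $N'$ and $N$ as in Theorem \ref{B}. By Proposition \ref{shift}, the cone of $\Psi(N')\Lt_\Gamma V\to N'$ is a perfect complex. So there is an $n_0$ such that
\[\ext^n(N',N(-a))\cong\Hom_{\cD(\Gamma)}\bigl(\Psi(N'),\Psi(N(-a))[n]\bigr)\]
for all $n\ge n_0$ and all $a\in\mathbb Z$. By \eqref{psi} and Lemma \ref{K}(d), the complexes $\Psi(N(-a))$ with $a<0$ are bounded, and almost all of them are zero. They therefore contribute nothing for large $n$. Summing over $a$ and using Proposition \ref{shift}, we find
\[\Ext^n_B(N',N)\cong\bigoplus_{a\ge0}\Hom_{\cD(H)}\bigl(\Psi(N'),\tau^a\Psi(N)[n-2a]\bigr)\qquad(n\gg0).\]
Up to a Laurent polynomial, the series in (a) is thus the sum of the $p(X',X)$, where $X'$ and $X$ run through the indecomposable summands of $\Psi(N')$ and $\Psi(N)$ that lie in a common block of $H$. Lemma \ref{her} now gives (a), with denominator the product of the polynomials $d(t)$ over the blocks. It also gives the upper bounds in (b).

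The bounds are attained by $N'=N=V$. Indeed, $\Psi(V)=\Gamma$ is a tilting object. So it has a summand in every block, and a summand which is not regular in every Euclidean block.
\end{proof}

\subsection{The values in a given wild type}
Let $X$ be a rigid module over a hereditary algebra $A$, and write $X^\perp=\md A'$. Let $\tau'$ be the Auslander--Reiten translation of $\cD(A')$. The full embedding $\cD(A')\to\cD(A)$ has a left adjoint $\mathsf L$ and a right adjoint $\mathsf R$, and Serre duality gives
\begin{equation}\label{LR}
\mathsf L\tau^{-1}\cong\tau'^{-1}\mathsf R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
The cluster-tilted algebras of type $Q$ come from tilting modules over the algebras $A$ obtained from $kQ$ by reflections. Reflections do not change the underlying graph, so we may apply them freely. The algebra $kQ$ itself has complexity $0$. If $Q$ has two vertices, then every tilted algebra of type $Q$ is hereditary, so no other value occurs; and $Q$ has no full Euclidean subquiver. Assume from now on that $Q$ has at least three vertices. In each step we use Lemma \ref{H} and Theorem \ref{C}(b).

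\smallskip
\emph{Step 1: the value $1$.} Some vertex $x$ has two distinct neighbours. If every vertex is a sink or a source, we reflect at one of these neighbours. So we may assume that there is a vertex $x$ which is neither a sink nor a source. Let $S=S(x)$ and $P=\bigoplus_{y\ne x}P(y)$. Then $T=P\oplus\tau^{-1}S$ is tilting, and its torsion-free class is $\add S$. Since $0\ne\operatorname{rad}P(x)\in\add P$, we have $\Hom_A(\tau^{-1}T,S)\cong D\Ext^1_A(S,T)\ne0$. Hence $0\ne Y\in\add S$, and $H=k$.

\smallskip
\emph{Step 2: the value $2$ requires a Euclidean subquiver.} If $\cx B=2$, then $H$ has a Euclidean block. So $\md H\subset\md A$ contains an indecomposable module whose dimension vector $x$ satisfies $\langle x,x\rangle=0$. By Kac's theorem \cite{Ka1}, $x$ is an isotropic root. Such a root is conjugate under the Weyl group to a root whose support is a full Euclidean subquiver \cite[Proposition 5.7]{Ka2}.

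\smallskip
\emph{Step 3: a Euclidean subquiver gives the value $2$.} Let $Q'$ be a full Euclidean subquiver, let $A'=kQ'$, and let $P$ be the sum of the $P(y)$ with $y\notin Q'$. Then $P\ne0$ and $P^\perp=\md A'$. For $m\ge0$ put
\[G=\tau'^{-m}A',\qquad T=P\oplus\tau^{-1}G .\]
The module $G$ is rigid and has no injective summand, and $\Ext^1_A(\tau^{-1}G,P)\cong D\Hom_A(P,G)=0$. So $T$ is tilting. Its torsion-free class consists of the $A'$-modules $X$ with $\Ext^1(X,G)=0$. This class is
\[\mathcal F_m=\add\{\tau'^{-j}A'\mid0\le j\le m\}.\]

For an $A$-module $X$, the object $\mathsf RX=\mathbf R\!\Hom_A(A',X)$ is a two-term complex of injective $A'$-modules. Hence $\mathsf RX\cong X^0\oplus X^1[-1]$, where $X^0$ is a submodule of $X$ and $X^1$ is an injective $A'$-module. By \eqref{LR}, $\mathsf L\tau^{-1}T$ is the sum of $\tau'^{-1}T^0$ and a projective $A'$-module.

We claim that each indecomposable summand $X$ of $T^0$ belongs to a finite set of preprojective $A'$-modules which does not depend on $m$. Since $X\subset T$ and $A$ is hereditary, we have $\Ext^1_A(X,T)=0$. In particular $\Hom_A(P,\tau X)\cong D\Ext^1_A(X,P)=0$. If $X$ is not projective over $A$, it follows that $\tau X=\tau'X$. In that case we also have $\Hom_A(X,P)=0$, and so $\Hom(\tau'X,G)\cong\Hom(X,\tau^{-1}G)\ne0$. Thus $X$ is always preprojective over $A'$.

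Next, $\mathsf RP\ne0$. Otherwise $\cD(A)$ would be the orthogonal sum of $\cD(A')$ and the thick subcategory generated by $P$, although $Q$ is connected. Now $P^0$ is projective and $P^1$ is injective over $A'$, and
\[0=\Ext^1_A(X,P)\cong\Ext^1_{A'}(X,P^0)\oplus\Hom_{A'}(X,P^1).\]
So $X$ is projective over $A'$, or one of $X$ and $\tau'X$ is not sincere. Only finitely many indecomposable preprojective $A'$-modules are not sincere, and the claim follows.

For large $m$, the object $\mathsf L\tau^{-1}T$ is therefore a module in $\mathcal F_m$. It is the largest quotient of $\tau^{-1}T$ in $\md A'$, so it equals $Y$. It generates $\cD(A')$, because $\tau^{-1}T$ generates $\cD(A)$. Thus $Y$ is a tilting $A'$-module, and $H=A'$.

\smallskip
\emph{Step 4: the value $\infty$.} Since $Q$ is wild and has at least three vertices, there is a rigid quasi-simple regular module $X$ \cite{R1}. Let
\[0\to\tau X\to M\xrightarrow{\ \pi\ }X\to0\]
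be the almost split sequence. By \cite{St,CK}, we have $X^\perp=\md A'$ with $A'$ connected and wild, and $M$ is a regular $A'$-module. Put $G=\tau'^{-m}A'$ and $T=X\oplus G$; modules of this kind go back to the same papers. We have $\Ext^1_A(X,G)=0$, and $\Ext^1_A(G,X)$ is a quotient of $\Ext^1_A(G,M)=0$. So $T$ is tilting.

We first show that $M_m=\tau'^mM$ cogenerates $P'=\tau'^{-1}A'$ for large $m$; compare \cite{L}. Let $K$ be the common kernel of all maps $P'\to M_m$. Then $P'/K$ embeds into $M_m^{s}$, where $s=\dim P'$, and $\Hom(K,M_m)$ embeds into $\Ext^1(P'/K,M_m)$. Hence
\[\dim\Hom(K,M_m)\le s\dim\Ext^1(M_m,M_m)=s\dim\Ext^1(M,M).\]
If $K\ne0$, then $K$ is preprojective, so the left hand side is at least some coordinate of $\dimv M_{m+j}$ for some $j\ge0$. By (H3), this is impossible for large $m$. Fix such an $m$. Applying the autoequivalence $\tau'^{-m}$ of $\cD(A')$, we obtain:
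\begin{equation}\label{cog}
\text{if $f\colon G\to\tau'^{-1}G$ satisfies $hf=0$ for all $h\colon\tau'^{-1}G\to M$, then $f=0$.}
\end{equation}

Now we show that $\tau^{-1}G$ is torsion-free. The space $\Hom(X,\tau^{-1}G)\cong\Hom(\tau X,G)$ is a quotient of $\Hom(M,G)=0$. Consider the unit $u\colon\tau^{-1}G\to\mathsf L\tau^{-1}G\cong\tau'^{-1}G$. Its cocone is $\mathbf R\!\Hom(X,\tau^{-1}G)\otimes_kX$, which lies in $\add X[-1]$. So $u$ is a monomorphism of modules.

Let $g\colon G\to\tau^{-1}G$ and $h\colon\tau'^{-1}G\to M$. The map $\pi hu$ lies in $\Hom(\tau^{-1}G,X)\cong D\Ext^1(X,G)=0$. Hence $hug$ factors through $\tau X$. But $\Hom(G,\tau X)\cong D\Ext^1(X,G)=0$, so $hug=0$. By \eqref{cog} we get $ug=0$, and therefore $g=0$.

Thus $\tau^{-1}G$ is a summand of $Y$. It generates a thick subcategory of $\cD(H)$ which is equivalent to $\cD(A')$. So the quadratic form of $H$ takes negative values, and $H$ is wild.
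\end{proof}

In particular, the second question of \cite{BO} has a negative answer even for quivers with three vertices. The value $2$ does not occur for the quiver with three arrows $1\to2$ and one arrow $2\to3$.

\section{Examples}\label{examples}

We write $I_B(x)$ for $I(x)_B$.

\begin{exmp}
Let $C$ be the commutative square with source $1$, sink $4$ and middle vertices $2,3$. The algebra $B$, of type $\mathbb D_4$, is the one in the last example of \cite{SS2}. Here $E\cong S(1)$ and $\Gamma=k$, so $\tau_\Gamma=[-1]$.

For $M=S(1)$ we have $M\otimes B=M$ and $W_M=S(4)$. The minimal injective resolution of $S(4)$ is $I(4)\to I(2)\oplus I(3)\to I(1)$. So Theorem \ref{A} gives the periodic resolution
\[0\to S(1)\to I_B(1)\to I_B(4)\to I_B(2)\oplus I_B(3)\to I_B(1)\to\cdots,\]
which was found in \cite{SS2} by switching between two tilted algebras.

For $M=S(4)$, the $C$-module $N$ is $S(4)\oplus I(1)$. Both $\Ext^1_C(DC,N)$ and $\tau\Omega M$ vanish, so $J^0=I_B(1)$ and $J^1=0$. In this case the presentation \eqref{SS} is $I_B(4)\oplus I_B(1)\to I_B(4)$, which is not minimal.
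\end{exmp}

\begin{exmp}
Let $C$ be given by the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3\xrightarrow{\gamma}4\xrightarrow{\delta}5$ with $\alpha\beta=\gamma\delta=0$. Then $E\cong S(1)\oplus S(3)$, $E^2\cong S(1)$ and $E^3=0$. So $C$ is not tilted, and $\Gamma$ is semisimple.

For $M=S(3)$, the $C$-module $N$ is $S(3)\oplus I(1)$. We have $\Ext^1_C(DC,N)=0$ and $W_Me\cong S(5)$, and $S(5)$ has the resolution $I(5)\to I(4)\to I(3)$. The minimal injective resolution of $N$ is therefore
\[0\to N\to I_B(1)\to I_B(5)\to I_B(4)\to I_B(3)\to I_B(5)\to\cdots .\]
\end{exmp}

\begin{exmp}
Let $r\ge2$, and let $C$ have arrows $\alpha_1,\dots,\alpha_r\colon0\to1$ and $\beta_1,\dots,\beta_r\colon1\to2$, with relations $\alpha_i\beta_j=0$ and $\alpha_i\beta_i=\alpha_j\beta_j$ for $i\ne j$. This algebra is tilted, with complete slice $P(0)$, $\operatorname{rad}P(0)$, $S(1)$. For $r=2$, the algebra $B$ is the example of complexity two in \cite{BO}.

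Let $H$ be the $r$-Kronecker algebra on the vertices $1,2$. Its indecomposable preinjective modules are $X_0=S(1)$, $X_1=\operatorname{rad}P(0)$, $X_2,\dots$, with $\tau_HX_m=X_{m+2}$. Their dimension vectors are $(u_m,u_{m-1})$, where $u_m=0$ for $m<0$, $u_0=1$, and $u_{m+1}=ru_m-u_{m-1}$ for $m\ge0$.

The module $\Omega DC=X_1\oplus X_2$ has no nonzero maps to $P(1)$ or $P(2)$, and $P(0)$ is injective. So $\Ext^1_C(DC,C)=0$, and $Z(C)\cong P(0)$ by Lemma \ref{Z}. This means that $\eta_C\colon C\to\Gamma$ is surjective with kernel $P(0)$, that is, $\Gamma=H$.

Let $M=S(0)$. Then $M\otimes B=M$ and $W_M=\tau\Omega M=X_3$, so $\tau_\Gamma^aW_M=X_{2a+3}$. For $m\ge3$, the minimal injective resolution of $X_m$ over $C$ is $I(2)^{u_{m-1}}\to I(1)^{u_{m-2}}\to I(0)^{u_{m-3}}$. Theorem \ref{A} gives, for all $a\ge0$,
\[J^0=I_B(0),\qquad J^{2a+1}=I_B(2)^{u_{2a+2}}\oplus I_B(0)^{u_{2a-2}},\qquad J^{2a+2}=I_B(1)^{u_{2a+1}}.\]
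The growth is linear for $r=2$ and exponential for $r\ge3$.
\end{exmp}

\end{document}
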